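\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{}[section]
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{{\mathcal O}}

\title{Existence of coherent systems on Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, with
canonical bundle $K$. A coherent system of type $(r,d,k)$ consists of
a vector bundle $E$ of rank $r$ and degree $d$ on $C$ and a
$k$-dimensional subspace $V\subset H^0(E)$. It is generated if
$V\otimes\cO\to E$ is onto. By a subsystem we mean a subsheaf
$E'\subset E$ together with a subspace $V'\subset V\cap H^0(E')$. For
real $\alpha>0$, the system $(E,V)$ is $\alpha$-stable when
$$\frac{\deg E'+\alpha\dim V'}{\rk E'}<\frac{d+\alpha k}{r}$$
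for all subsystems other than $0$ and $(E,V)$. Testing only subbundles
gives the same notion.

The $\alpha$-stable systems of type $(r,d,k)$ have a moduli space
$G(\alpha;r,d,k)$ (see \cite{KN, BGMN}), whose expected dimension is
$$\rho=r^2(g-1)+1-k(k-d+r(g-1)).$$
By \cite[Proposition 3.10]{BGMN}, this space is smooth of dimension
$\rho$ at $(E,V)$ if and only if the Petri map
$$V\otimes H^0(K\otimes E^*)\to H^0(K\otimes E\otimes E^*)$$
is injective. One calls $C$ a Petri curve if this map is injective for
all systems of rank one. The generic curve is a Petri curve \cite{G}.

For $k>r$ and $C$ generic, Teixidor i Bigas \cite{T2} found a
component of dimension $\rho$ in the numerical range of \cite{T1}. Her
proof builds limit linear series on a chain of elliptic curves, case by
case, and relies on the genus one results of \cite{LN}. Generic
smoothness was added in \cite{CLT} by the same degeneration. Mercat
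\cite{M} showed that on a fixed smooth curve one can obtain stable
bundles with many sections as elementary transformations of sums of
line bundles. His method gives non-emptiness for all $\alpha$ when $r$
divides $k$ (see \cite[Section 8]{N}). In \cite{HHN} it is combined with
Petri maps to find generically smooth components of twisted
Brill--Noether loci.

We also start from a sum of line bundles on a fixed curve, but work
with extensions. This gives a short proof of the whole theorem of
\cite{T2}, in the following form.

\begin{Thm}\label{main} {\bf Theorem}
Let $C$ be a Petri curve of genus $g\ge2$, for instance a generic
curve. Given positive integers $r,d,k$ with $k>r$, divide with
remainder:
$$d=rd_1+d_2,\quad k=rk_1+k_2,\quad 0\le d_2,k_2<r.$$
Suppose that one of the following holds:
$$\begin{array}{rll}
(*)& g-(k_1+1)(g-d_1+k_1-1)\ge 1,& 0\ne d_2\ge k_2,\\
(**)& g-k_1(g-d_1+k_1-1)>1,& d_2=k_2=0,\\
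({*}{*}{*})& g-(k_1+1)(g-d_1+k_1)\ge 1,& d_2<k_2.
\end{array}$$
Then there is a coherent system $(E,V)$ of type $(r,d,k)$ which has
injective Petri map and is $\alpha$-stable for all $\alpha>0$. Hence
for every $\alpha>0$ the space $G(\alpha;r,d,k)$ is non-empty and has a
generically smooth component of dimension $\rho$.
\end{Thm}

\begin{Thm} {\bf Remark} \normalfont
The system we find is also generated, and $E$ is stable. The three
cases are treated together. Apart from general facts on deformations,
extensions and Quot schemes, the only input is classical
Brill--Noether theory for line bundles. None of the higher rank
existence results above is used.
\end{Thm}

\section{Background on linear series and extensions}

For a coherent system $A=(E_A,V_A)$, we write $(r_A,d_A,k_A)$ for its
type. The systems of type $(1,e,m)$ form the classical variety
$G^{m-1}_e$. We quote the following from \cite[Chapter V]{ACGH} (see
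also \cite[Section 2.3]{BGMN}).

\begin{Thm}\label{BN} {\bf Theorem}
Let $C$ be a Petri curve, $m\ge1$ and $\sigma=m-e+g-1$. Then
$G^{m-1}_e$ is empty if $g-m\sigma<0$. Otherwise it is non-empty and
smooth of dimension $g-m\sigma$, and it is irreducible if
$g-m\sigma\ge1$.
\end{Thm}

We need some familiar consequences for the generic
$(L,V)\in G^{m-1}_e$ when $g-m\sigma\ge 1$. First,
$h^1(L)=\max(\sigma,0)$ and $L$ moves in a family of positive
dimension. Indeed, if $\sigma\le0$, every line bundle of degree $e$
occurs. If $\sigma>0$, the incomplete series depend on at most
$g-(m+1)(\sigma+1)+m<g-m\sigma$ parameters. Second, $(L,V)$ is
generated if $m\ge2$, since the series with a base point depend on at
most $g-m(\sigma+1)+1<g-m\sigma$ parameters.

Extensions $0\to A\to X\to B\to0$ of coherent systems, exact both on
bundles and on the chosen spaces of sections, are classified by a
vector space $\Ext^1(B,A)$. It fits in an exact sequence
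\cite[Section 3]{BGMN}
\begin{multline}\label{ext}
H^0(E_B^*\otimes E_A)\to\Hom(V_B,H^0(E_A)/V_A)\to\Ext^1(B,A)\\
\to H^1(E_B^*\otimes E_A)\to\Hom(V_B,H^1(E_A)),
\end{multline}
where the third map gives the underlying extension of bundles. If $X$
has class $\xi$, the extensions with classes $t\xi$ form a family
$X_t$ over ${\mathbb A}^1$, with $X_0=A\oplus B$ and $X_t\cong X$ for
$t\ne0$.

The Petri map of $(E,V)$ is dual to the cup product map
\begin{equation}\label{cup}
H^1(E^*\otimes E)\to \Hom(V,H^1(E)).
\end{equation}
As $H^1$ on a curve commutes with base change, injectivity of the
Petri map is an open condition in families. The next lemma is
standard. We include the argument because we shall apply it to an
unstable system.

\begin{Thm}\label{space} {\bf Lemma}
A coherent system $\Lambda$ with injective Petri map belongs to a
family of such systems, over a smooth irreducible variety $S$, with the
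following property. If $(X_t)_{t\in T}$ is any family and $X_{t_0}$ is
isomorphic to the system at $y\in S$, then near $t_0$ the family is the
pull-back under a morphism to $S$ taking $t_0$ to $y$.
\end{Thm}

\begin{proof}
Let $\Lambda$ have type $(r,d,k)$. Fix an effective divisor $\Delta$
such that $E_\Lambda(\Delta)$ is globally generated and has no $H^1$,
and put $N=h^0(E_\Lambda(\Delta))$. The bundles $E$ of rank $r$ and
degree $d$ with these two properties, together with a basis of
$H^0(E(\Delta))$, form a smooth open subset $R$ of a Quot scheme. The
tangent space to $R$ maps onto $H^1(E^*\otimes E)$. Consider the
sequence
$$0\to H^0(E)\to{\mathbb C}^N\to H^0(E(\Delta)|_\Delta)\to H^1(E)\to0.$$
It shows that the locus $V\subset H^0(E)$ in $R\times Gr(k,N)$ is the
zero scheme of a section of a vector bundle with fiber
$\Hom(V,H^0(E(\Delta)|_\Delta))$. The derivative of this section along
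$Gr(k,N)$ has cokernel $\Hom(V,H^1(E))$, and the tangent space to $R$
maps to this cokernel through (\ref{cup}). So the zero scheme is
smooth on the open set where the Petri map is injective. Let $S$ be a
connected component of this open set containing $\Lambda$. For the
last assertion, extend the basis given by $y$ to a frame of the spaces
$H^0(E_{X_t}(\Delta))$ near $t_0$.
\end{proof}

We shall treat the two terms in the definition of $\alpha$-stability
separately.

\begin{Thm} {\bf Definition} \normalfont
Let $\delta$ be one of the functions $\deg X=d_X$ and $\dim X=k_X$. A
coherent system $X$ is $\delta$-semistable if
$\delta(X')/r_{X'}\le\delta(X)/r_X$ for all non-zero subsystems $X'$.
\end{Thm}

Thus $\deg$-semistability is the usual semistability of $E_X$. In that
case the following lemma is a classical observation (cf.\ \cite{R}).

\begin{Thm}\label{farey} {\bf Lemma}
Let $0\to A\to X\to B\to0$ be an extension with $A$ and $B$
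$\delta$-semistable, and put $c=r_A\delta(B)-r_B\delta(A)$. Then $X$ is
$\delta$-semistable in each of these cases:

a) $c=0$.

b) $c=1$, $\delta=\deg$, and the extension of bundles does not split.

c) $c=1$, $\delta=\dim$, $B$ is generated, and the extension of
coherent systems does not split.
\end{Thm}

\begin{proof}
The function $\theta(Z)=r_X\delta(Z)-r_Z\delta(X)$ is additive and
integer valued, with $\theta(A)=-c$ and $\theta(B)=c$. Given a
subsystem $X'$ of $X$, let $A'$ and $B'$ be the kernel and image of
$X'\to B$. By the semistability of $A$ and $B$,
$$\theta(X')=\theta(A')+\theta(B')\le
c\Bigl(\frac{r_{B'}}{r_B}-\frac{r_{A'}}{r_A}\Bigr).$$
This settles a). If $c=1$ and $\theta(X')>0$, it forces $A'=0$,
$r_{B'}=r_B$ and $\delta(B')=\delta(B)$. In case b), it follows that
$E_{X'}\to E_B$ is an isomorphism. In case c), we get $V_{B'}=V_B$. As
these sections generate $E_B$, the map $X'\to B$ is an isomorphism.
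Either way we obtain a splitting that was excluded.
\end{proof}

\section{Sketch of the proof}\label{sketch}

We distribute the degree and the sections as evenly as possible among
$r$ linear series. Their direct sum $\Lambda$ has injective Petri map
(Lemma \ref{series}), so Lemma \ref{space} provides a smooth irreducible
variety $S$. We shall find
\begin{itemize}
\item[I)] a point of $S$ whose system is $\dim$-semistable and
generated (Proposition \ref{semistable});
\item[II)] a point of $S$ whose bundle is stable (Proposition
\ref{stable}).
\end{itemize}
The method is to assemble the same $r$ linear series by successive
extensions in two different orders, one suited to the sections and the
other to the degree.

Let us check that I) and II) imply the Theorem. Stability of the bundle
and generation are open conditions. So is $\dim$-semistability: it
fails exactly when some subspace $V'\subset V$ spans a space of
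dimension less than $(r/k)\dim V'$ in every fiber of $E$. This is a
closed condition on the Grassmann bundles of subspaces $V'$, which are
proper over $S$.

As $S$ is irreducible, its generic member $(E,V)$ has the properties in
both I) and II). For a subsystem with $0<\rk E'<r$ we then have
$$\frac{\deg E'}{\rk E'}<\frac dr,\qquad
\frac{\dim V'}{\rk E'}\le\frac kr.$$
A proper subsystem of rank $r$ has $\deg E'\le d$ and $\dim V'\le k$,
with at least one inequality strict. Hence $(E,V)$ is $\alpha$-stable
for all $\alpha>0$. Its Petri map is injective because it belongs to
$S$, so $G(\alpha;r,d,k)$ is smooth of dimension $\rho$ at $(E,V)$.

\section{The successive extensions}

For $i=1,\dots,r$, put
$$e_i=\begin{cases}d_1+1& i\le d_2\\ d_1& i>d_2,\end{cases}\qquad
n_i=\begin{cases}k_1+1& i\le k_2\\ k_1& i>k_2,\end{cases}\qquad
s_i=n_i-e_i+g-1.$$
Then $\sum e_i=d$ and $\sum n_i=k$. In each of these three sequences,
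any two terms differ by at most one. Set
$$n=\max(n_1,\dots,n_r),\qquad s=\max(0,s_1,\dots,s_r).$$
As $k>r$, we have $n_i\ge1$ and $n\ge2$. The largest $s_i$ is
$g-d_1+k_1-1$ if $d_2\ge k_2$, and $g-d_1+k_1$ otherwise. So each of the
three hypotheses of the Theorem implies
\begin{equation}\label{key}
ns\le g-1,\ \text{ with strict inequality if } d_2=k_2=0.
\end{equation}
This is all that we shall use of them.

By Theorem \ref{BN} and (\ref{key}), the variety
$\prod_i G^{n_i-1}_{e_i}$ is non-empty and irreducible. Fix a generic
point $(\Lambda_1,\dots,\Lambda_r)$ of it. Write
$\Lambda_i=(L_i,V_i)$ and $\Lambda=\bigoplus\Lambda_i$. We know that
$h^1(L_i)=\max(s_i,0)\le s$, and that $\Lambda_i$ is generated if
$n_i\ge2$. Since each $L_i$ moves,
\begin{equation}\label{det}
\bigotimes_{i\in I}L_i\not\cong\bigotimes_{j\in J}L_j
\quad\text{for disjoint non-empty } I,J.
\end{equation}
If $n_i=1$, then $\Lambda_i$ is given by a generic effective divisor
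$D_i$. Its degree is $g-s_i\ge s+1$, because $2s\le g-1$. For $P$ in
$D_i$, the divisor $D_i-P$ is thus generic of degree at least $s$, and
therefore
\begin{equation}\label{van}
h^1(L_j(D_i-P))=0\quad\text{for } j\ne i,\ P\in D_i.
\end{equation}

\begin{Thm}\label{series} {\bf Lemma}
The Petri map of $\Lambda$ is injective.
\end{Thm}

\begin{proof}
It is the direct sum over all $i,j$ of the multiplication maps
$$V_i\otimes H^0(K\otimes L_j^{-1})\to
H^0(K\otimes L_i\otimes L_j^{-1}).$$
If $s=0$, their sources vanish. Let $s>0$. By openness, it is enough
to prove injectivity at one point of $\prod_i G^{n_i-1}_{e_i}$. By
Theorem \ref{BN} and (\ref{key}), there is a line bundle $L$ with
$h^0(L)=n$ and $h^1(L)=s$. Take a point $P$ which is not a base point
of $L$. Put $a_i=n-n_i$ and $b_i=s-s_i$, so that $a_i,b_i\in\{0,1\}$.
The pair
$$L'_i=L((b_i-a_i)P),\qquad V'_i=H^0(L(-a_iP))$$
has type $(1,e_i,n_i)$. Moreover $V'_i\subset H^0(L)$ and
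$$H^0(K\otimes (L'_j)^{-1})\subset H^0(K\otimes L^{-1}(P))
=H^0(K\otimes L^{-1}),$$
the equality coming from Riemann--Roch. So for these pairs each
multiplication map is a restriction of the Petri map of $(L,H^0(L))$,
which is injective.
\end{proof}

From now on, $S$ is the variety that Lemma \ref{space} attaches to
$\Lambda$.

We define recursively the systems \emph{built from} a non-empty set
$I\subset\{1,\dots,r\}$. The system $\Lambda_i$ is built from $\{i\}$.
If $A$ and $B$ are built from disjoint sets $I$ and $J$, then every
extension $X$ of $B$ by $A$, split or not, is built from $I\cup J$.

If $A\oplus B\oplus Z$ occurs in $S$ for some system $Z$, then so does
$X\oplus Z$, by Lemma \ref{space} applied to the family $X_t\oplus Z$.
Starting from $\Lambda$ and forming one extension at a time, we see
that \emph{every system built from $\{1,\dots,r\}$ occurs in $S$}.

The inequality (\ref{key}) supplies the non-split extensions that we
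need. The count in a) is the usual one for lifting sections (cf.\
\cite[Lemma 4.1]{CH}).

\begin{Thm}\label{nonsplit} {\bf Lemma}
Let $A$ and $B$ be built from disjoint sets $I$ and $J$.

a) Suppose that $d_A/r_A<d_B/r_B$, or that these slopes are equal and
$I\cup J=\{1,\dots,r\}$. Then there is an extension
$0\to A\to X\to B\to 0$ whose underlying extension of bundles does not
split.

b) If $k_A/r_A<k_B/r_B$, then $\Ext^1(B,A)\ne0$.
\end{Thm}

\begin{proof}
All sums run over $(i,j)\in I\times J$. We have
$$-\chi(E_B^*\otimes E_A)=\sum(g-1+e_j-e_i),\qquad
k_Bh^1(E_A)\le\sum n_jh^1(L_i).$$
So the kernel of the last map in (\ref{ext}) has dimension at least
$$(r_Ad_B-r_Bd_A)+\sum\bigl(g-1-n_jh^1(L_i)\bigr).$$
In the situation of a), every term is non-negative by (\ref{key}), and
we must show that they do not all vanish. Suppose they do. Then the
slopes are equal, $ns=g-1$, and $n_j=n$, $s_i=s$ for all $j\in J$,
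$i\in I$. Hence
$$0=r_Ad_B-r_Bd_A=\sum(e_j-e_i)=\sum\bigl((n-n_i)+(s-s_j)\bigr),$$
so that also $n_i=n$ and $s_j=s$. As $I\cup J=\{1,\dots,r\}$, all $r$
series have the same type, that is, $d_2=k_2=0$. This contradicts
(\ref{key}).

For b), the sequence (\ref{ext}) gives
\begin{align*}
\dim\Ext^1(B,A)&\ge-\chi(E_B^*\otimes E_A)+k_B(\chi(E_A)-k_A)\\
&=\sum(g-1+e_j-e_i-n_js_i)\\
&=(r_Ak_B-r_Bk_A)+\sum\bigl(g-1-s_j-(n_j-1)s_i\bigr).
\end{align*}
This is positive, because $s_j+(n_j-1)s_i\le ns\le g-1$.
\end{proof}

\begin{Thm}\label{semistable} {\bf Proposition}
Let $\delta$ be $\deg$ or $\dim$. For every non-empty
$I\subset\{1,\dots,r\}$ there is a $\delta$-semistable system built from
$I$. If $\delta=\dim$ and $\sum_{i\in I}n_i>|I|$, it can be taken to be
generated.
\end{Thm}

\begin{proof}
We use induction on $m=|I|$, the case $m=1$ being clear. Let $m>1$, and
write $\delta_J=\sum_{j\in J}\delta(\Lambda_j)$ for $J\subset I$. Put
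$c=1$ if $m$ and $\delta_I$ are coprime, and $c=0$ otherwise. Choose $a$
with $0<a<m$ and $a\delta_I\equiv c\pmod m$.

The numbers $\delta(\Lambda_i)$ differ by at most one. So, as $J$ runs
over the $a$-element subsets of $I$, the sums $\delta_J$ fill an
interval of integers. Their average is $a\delta_I/m$, hence one of them
equals $\lfloor a\delta_I/m\rfloor=(a\delta_I-c)/m$. For this $J$, let
$A$ and $B$ be the systems built from $J$ and $I\setminus J$ given by
induction. Then
$$r_A\delta(B)-r_B\delta(A)=a\delta_I-m\delta_J=c.$$

If $c=0$, take $A\oplus B$ and apply Lemma \ref{farey} a). When
generation is required, $k_A/r_A=k_B/r_B>1$, so both summands are
generated.

If $c=1$ and $\delta=\deg$, apply Lemmas \ref{nonsplit} a) and
\ref{farey} b).

Now let $c=1$ and $\delta=\dim$. Then $k_B/r_B>k_A/r_A\ge1$, so $B$ is
generated. By Lemma \ref{farey} c), it suffices to find a non-split
extension of $B$ by $A$ which is generated. If $k_A>r_A$, then $A$ is
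generated, hence so is every extension, and Lemma \ref{nonsplit} b)
applies.

If $k_A=r_A$, then $r_A(k_B-r_B)=1$. So $A=\Lambda_i$ with $n_i=1$ and
$L_i=\cO(D_i)$, while $k_B=r_B+1$. As in the dual span construction
\cite[Section 5.4]{BGMN}, consider the evaluation sequence
$$0\to M^{-1}\to V_B\otimes\cO\to E_B\to0,\qquad
M=\det E_B=\bigotimes_{j\in I\setminus\{i\}}L_j.$$
All the $L_j$ are effective, so (\ref{van}) gives $h^1(M(D_i-P))=0$ for
each $P\in D_i$. Thus no point of $D_i$ is a base point of $M(D_i)$,
and there is a map $u:M^{-1}\to\cO(D_i)$ that vanishes nowhere on
$D_i$. Pushing out along $u$, we get an extension
$$0\to\cO(D_i)\to E\to E_B\to0$$
together with a lift of $V_B$ to $H^0(E)$. Then $X=(E,V_i\oplus V_B)$ is
an extension of $B$ by $A$. The subsheaf generated by $V_i\oplus V_B$
maps onto $E_B$. It contains $V_i$ and the image of $u$, which together
generate $\cO(D_i)$. Hence $X$ is generated. Since $D_i\ne0$, the system
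$A$ is not generated, so the extension does not split.
\end{proof}

Taking $\delta=\dim$ and $I=\{1,\dots,r\}$, we obtain I). It remains to
prove II).

\begin{Thm}\label{stable} {\bf Proposition}
The bundle at some point of $S$ is stable.
\end{Thm}

\begin{proof}
The number $h=\gcd(r,d)$ divides $d_2$. So we can partition
$\{1,\dots,r\}$ into $h$ sets of $r/h$ elements, on each of which the
$e_i$ add up to $d/h$. Let $Y_1,\dots,Y_h$ be $\deg$-semistable systems
built from these sets. Their bundles $F_1,\dots,F_h$ have coprime rank
and degree, so they are stable. By (\ref{det}), they are pairwise
non-isomorphic. The sum $Y=\bigoplus Y_a$ occurs at a point $y\in S$. If
$h=1$, we are done.

Let $h>1$, and suppose that no bundle in $S$ is stable. Near $y$ the
bundles are semistable, so each has a proper non-zero subsheaf of slope
$d/r$. The relative Quot scheme of such subsheaves is projective over
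$S$, so one of its irreducible components $Q$ maps onto $S$. The only
subsheaves of $\bigoplus F_a$ of slope $d/r$ are the partial sums. Hence
the fiber of $Q$ over $y$ is finite. Pick a point $q$ of this fiber and
write $Y=A\oplus B$, where $B$ is the partial sum of the $Y_a$ whose
bundle corresponds to $q$, and $A$ is the sum of the others.

By Lemma \ref{nonsplit} a), there is $\xi\in\Ext^1(B,A)$ whose
underlying extension of bundles does not split. Let $X_t$ be the
extension with class $t\xi$, so that $X_0=Y$. By Lemma \ref{space}, on a
neighborhood $T$ of $0\in{\mathbb A}^1$ this family is induced by a
morphism $T\to S$ taking $0$ to $y$. As $S$ is smooth, $Q\times_ST$ is
defined in $Q\times T$ near $(q,0)$ by $\dim S$ equations. Since
$\dim Q\ge\dim S$, it has positive dimension at $(q,0)$. Only finitely
many of its points have $t=0$, so every neighborhood of $(q,0)$ in
$Q\times_ST$ contains points with $t\ne0$.

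A point of $Q\times_ST$ is a subsheaf $F\subset E_{X_t}$. The
composition $F\to E_{X_t}\to E_B$ is an isomorphism at $(q,0)$, hence
on a neighborhood of that point. Therefore $E_{X_t}\to E_B$ splits for
some $t\ne0$, contrary to the choice of $\xi$.
\end{proof}

Both I) and II) now hold, and Theorem \ref{main} follows as shown in
Section \ref{sketch}.

\end{document}
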